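# Pseudo-Prikry sequences for arbitrarily many fat trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambie-Hanson proved that an outer model which covers $\lambda$ by few small sets and preserves $\lambda^+$ contains a sequence diagonalizing any $\lambda^+$ prescribed fat trees of a fixed finite height. We replace $\lambda^+$ by an arbitrarily large cardinal $\mu$, and preservation of $\lambda^+$ by a covering property for subsets of $\mu$. In particular, in $\lambda^+$-c.c. extensions all ground-model fat trees are diagonalized at once, whatever the value of $2^\lambda$. For $\mu=\lambda^+$ our hypothesis allows $\lambda^+$ to be collapsed, and for regular $\lambda$ we find the optimal bound on its cofinality. The trees may also have infinite height and varying types.

## 1. Introduction

### Setting

Throughout, $V$ is an inner model of $W$, and both satisfy ZFC. In $V$, $\kappa\le\lambda<\mu$ are cardinals and $\kappa$ is regular and uncountable. A set is **small** if it belongs to $V$ and has $V$-cardinality less than $\kappa$.

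In $W$ we are given a directed set $D$ of size $\theta$ and small sets $y_d\subseteq\lambda$ for $d\in D$, such that every $\xi<\lambda$ lies in $y_d$ for almost all $d$. Here **almost all** means "all $d$ above some $d_0$". There are two main examples.

* $D$ is a $\subseteq$-directed subset of $(\mathcal P_\kappa\lambda)^V$ with union $\lambda$, and $y_d=d$.
* $\lambda=\kappa$, $D=\theta=\mathrm{cf}^W(\kappa)$, and $\langle y_d\rangle$ is an increasing cofinal sequence in $\kappa$.

Successors and powers of $\kappa,\lambda,\mu$ are computed in $V$. Other cardinals, sizes and cofinalities are computed in $W$ unless we say otherwise.

### Previous results

Suppose that $\mathrm{cf}^W(\kappa)=\theta<|\kappa|$. If $\kappa^+$ is preserved, then for any $V$-sequence of $\kappa^+$ clubs of $\kappa$, some $\theta$-sequence in $W$ is eventually in each of them. This is due to Džamonja and Shelah [DS] for inaccessible $\kappa$ and to Magidor and Sinapova [MS] in general. Gitik [G1] diagonalized all clubs of $V$ when the club filter is generated by an almost decreasing sequence, $|\kappa|>2^\theta$, and the length of that sequence has $W$-cofinality $\theta$ or greater than $2^\theta$ (see [DS, Theorem A]).

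For $\theta=\omega$, Magidor and Sinapova also treated $\kappa^{+m+1}$ clubs of $\mathcal P_\kappa(\kappa^{+m})$. Gitik [G2] treated $\lambda^+$ clubs of $\mathcal P_\kappa\lambda$ when $\lambda^{<\lambda}=\lambda$ in $V$, $\lambda^+$ is preserved and $(2^{\aleph_0})^W\le\lambda$. We rely on [LH, Theorem 5.7] for this statement. When $V$ is the core model, fine structure can give genuine Prikry sequences; see [SZ].

The strongest result we know for trees is the following.

**Theorem** (Lambie-Hanson [LH, Theorem 1.7]). *Let $\kappa<\lambda$ and let $D$ be as in the first example. Suppose that $\lambda^+$ is a cardinal in $W$ and $\theta^{+3}<\lambda^+$. Let $\langle T_\alpha:\alpha<\lambda^+\rangle\in V$ be trees of one finite height, whose nodes of length $i$ have a $({<}\kappa)$-club set of successors in a fixed $V$-regular $\lambda_i\in[\kappa,\lambda]$. Then $W$ contains $\langle r_d:d\in D\rangle$ such that:*

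1. *for every $\alpha$, $r_d$ is a maximal node of $T_\alpha$ for almost all $d$;*
2. *for every regular $\sigma$ with $\sigma^{++}<\lambda^+$, for almost all $d$, all entries of $r_d$ have cofinality greater than $\sigma$.*

### New results

The following filters, all defined in $V$, are called **basic**.

* **(F1)** The $({<}\kappa)$-club filter on a regular $\tau\in[\kappa,\lambda]$. It is generated by the sets $\{\delta\in C:\mathrm{cf}^V(\delta)<\kappa\}$ with $C$ club in $\tau$.
* **(F2)** Any proper $\kappa$-complete filter with a base of size at most $\lambda$.
* **(F3)** The club filter on $\mathcal P_\kappa\gamma$, where $\gamma\in[\kappa,\lambda]$ is a cardinal and $2^\rho\le\lambda$ for every singular cardinal $\rho\in(\kappa,\gamma]$.

A **type** is a function $F\in V$ on some $X^{<\omega}$ that assigns to each $s$ a basic filter $F(s)$ on a subset of $X$. We regard $F(s)$ as a filter on $X$. A nonempty tree $T\subseteq X^{<\omega}$ in $V$ is **$F$-fat** if
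$$\mathrm{succ}_T(s)=\{x:s^\frown\langle x\rangle\in T\}\in F(s)\qquad\text{for all }s\in T.$$
Trees of finite height are included by padding with a principal filter.

**$\mathrm{PP}(\mu)$** is the following statement.

> Let $\langle (F_d,\langle T_{d,\alpha}:\alpha<\mu\rangle):d\in D\rangle\in W$ be a sequence of elements of $V$, where $F_d$ is a type and each $T_{d,\alpha}$ is $F_d$-fat. Then there is $\langle r_d:d\in D\rangle\in W$ such that, for every $\alpha<\mu$, $r_d$ is an infinite branch of $T_{d,\alpha}$ for almost all $d$.

**$\mathrm{Cov}(\rho)$** says that every subset of $\mu$ in $W$ of size at most $\rho$ is contained in a set of $V$ of $V$-cardinality $\lambda$.

**Theorem A.** *Suppose that $\mathrm{cf}([\mu]^\lambda,\subseteq)=\mu$ in $V$, as is the case if $\mu=\lambda^{+n}$ with $0<n<\omega$, or if $\mu^\lambda=\mu$. Then each of the following implies $\mathrm{PP}(\mu)$:*

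* **(a)** $\mathrm{Cov}(\theta^{+3})$;
* **(b)** $\mathrm{Cov}(\theta^+)$, *and* $\mathrm{cf}(\mathcal P_\kappa\lambda,\subseteq)=\lambda$ *in* $V$;
* **(c)** $\mathrm{Cov}(\theta^+)$, $\mu=\lambda^+$, *and $\lambda$ is regular in $V$;*
* **(d)** $\mathrm{Cov}(2^\theta)$.

*Suppose moreover that $\lambda^+$ is a cardinal in $W$, $\theta^{+3}<\lambda^+$, and $\mathrm{Cov}(|\lambda|)$ holds. Then we can also arrange that, for every regular $\sigma$ with $\sigma^{++}<\lambda^+$ and almost all $d$, every entry of $r_d$ chosen from a filter of kind* (F1) *has cofinality greater than $\sigma$.*

For $\mu=\lambda^{+n}$, induction on $n$ shows that
$$\mathrm{Cov}(\rho)\iff \mathrm{cf}^W(\lambda^{+k})>\rho\ \text{ for }1\le k\le n. \tag{1}$$
Thus the case $\mu=\lambda^+$ of Theorem A contains Lambie-Hanson's theorem, including its second clause. Theorem A improves it in three ways.

1. **The number of trees.** Take $\mu=2^\lambda$. Under his hypotheses, one sequence diagonalizes *all* his fat trees of a given type if $W$ is a $\lambda^+$-c.c. extension of $V$. The same holds if $2^\lambda<\lambda^{+\omega}$ and the cardinals in $(\lambda,2^\lambda]$ are preserved.
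2. **The hypothesis on $\lambda^+$.** For $\lambda^+$ trees it suffices that $\mathrm{cf}^W(\lambda^+)>\theta^{+3}$. For regular $\lambda$ it suffices that $\mathrm{cf}^W(\lambda^+)>\theta^+$, and this is optimal (Proposition 6.1).
3. **The trees.** They may have height $\omega$, the filter may depend on the node, and the whole family may depend on $d$.

For $D=\omega$, a hypothesis on cofinalities alone reaches beyond $\lambda^{+\omega}$.

**Theorem B.** *Suppose that $D=\omega$, that $\mu=\lambda^{+\zeta}$ with $0<\zeta<\omega_1$, and that every $V$-regular cardinal in $(\lambda,\mu]$ has $W$-cofinality greater than $\omega_3$. Then $\mathrm{PP}(\mu)$ holds.*

In the classical situation we obtain the following.

**Corollary C.** *Let $\mathrm{cf}^W(\kappa)=\theta<|\kappa|$. In each of the following cases, some $\theta$-sequence in $W$ is eventually in **every** club of $\kappa$ that belongs to $V$.*

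1. *Every subset of $(2^\kappa)^V$ of size $\theta^+$ is covered by a set of $V$ of $V$-cardinality $\kappa$. This holds whenever $W$ is a $\kappa^+$-c.c. extension.*
2. *$\theta=\omega$, $\kappa$ remains a cardinal, $2^\kappa<\kappa^{+\omega_1}$ in $V$, and all $V$-regular cardinals in $(\kappa,2^\kappa]$ remain regular.*

Section 6 also removes the hypotheses on $(2^\theta)^W$ from the $\mathcal P_\kappa$ theorems of Gitik and Lambie-Hanson. We do not know whether $\theta^{+3}$ can be lowered to $\theta^+$ in case (a).

The main step is Proposition 3.2. It adapts to a pair of models Shelah's method of combining club guessing with the pcf analysis of characteristic functions [S2, §2]. Lemma 4.1 is a variant of the club-guessing argument of [DS]. Case (d) is a pigeonhole argument of the kind already used in [LH, §5].

## 2. Preliminaries

We quote three ZFC facts. Each can be applied in either model.

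**Fact 2.1** (Shelah [S1, §4]). *Let $\rho$ be regular and uncountable. There are sets $b_\xi\subseteq\rho^+$ $(\xi<\rho^+)$ and a club $E_0\subseteq\rho^+$ of limit ordinals with the following property. Every $\delta\in E_0$ of cofinality less than $\rho$ has a club subset of order type $\mathrm{cf}(\delta)$ whose proper initial segments all belong to $\{b_\xi:\xi<\delta\}$.*

This is the theorem $S^{\rho^+}_{<\rho}\in I[\rho^+]$, with the witnesses replaced by their closures.

**Fact 2.2** (Shelah; see [AM, §§3–4]). *Let $a$ be a nonempty set of regular cardinals with $|a|<\min a$. Then $\rho=\max\mathrm{pcf}(a)$ exists, is regular, is at least $\min a$, and equals the cofinality of $\prod a$ under pointwise domination. There is a sequence $\langle f_\beta:\beta<\rho\rangle$ in $\prod a$ such that, for every $k\in\prod a$ and all sufficiently large $\beta$, the set $\{\tau\in a:f_\beta(\tau)\le k(\tau)\}$ is empty or has $\max\mathrm{pcf}$ less than $\rho$.*

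**Fact 2.3** (Shelah, Magidor–Shelah; see [LH, Lemmas 2.3 and 2.5]). *Let $I$ be an ideal on $D$, let $\chi$ be regular, and let $\langle f_\alpha:\alpha<\chi\rangle$ be a $<_I$-increasing sequence of ordinal functions on $D$.*

1. *Let $\sigma$ be regular with $|D|<\sigma$ and $\sigma^{++}<\chi$. Suppose that every $\delta<\chi$ of cofinality $\sigma^{++}$ has a club $c$ with $\sup_{\alpha\in c}f_\alpha<_If_\delta$. Then there is an exact upper bound $h$ with $\mathrm{cf}(h(d))>\sigma$ for all $d$.*
2. *An exact upper bound $h$ is unique modulo $I$. For every regular $\rho$ with $|D|<\rho<\chi$, we have $\{d:\mathrm{cf}(h(d))=\rho\}\in I$.*

Fact 2.3 is used only for the last assertion of Theorem A. We also need a known form of Shelah's club guessing.

**Lemma 2.4.** *Let $\sigma$ be regular and uncountable. There is a sequence $\langle b^*_\xi:\xi<\sigma^{++}\rangle$ such that every club of $\sigma^{++}$ contains a set $G$ of order type $\sigma$ whose proper initial segments all belong to $\{b^*_\xi:\xi<\sup G\}$.*

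*Proof.* Apply Fact 2.1 with $\rho=\sigma^+$. Let $S$ be the set of points of $E_0$ of cofinality $\sigma$. For $\eta\in S$ let $C_\eta$ be the club of $\eta$ given by that fact.

There is a club $E^*$ such that, for every club $E$, some limit point $\eta\in S$ of $E^*$ satisfies $C_\eta\cap E^*\subseteq E$. Otherwise we could build decreasing clubs $E^\zeta$ $(\zeta<\sigma^+)$ such that $C_\eta\cap E^{\zeta+1}\ne C_\eta\cap E^\zeta$ whenever $\eta\in S$ is a limit point of $E^\zeta$. For a limit point $\eta\in S$ of $\bigcap_\zeta E^\zeta$, this contradicts $|C_\eta|=\sigma$.

Put $b^*_\xi=b_\xi\cap E^*$. Given $E$, take $\eta$ as above and let $G=C_\eta\cap E^*$. This set is cofinal in $\eta$ because $\sigma$ is uncountable. ∎

Every $V$-regular $\tau\in[\kappa,\lambda]$ has $W$-cofinality at most $\theta$, since the ordinals $\sup(y_d\cap\tau)$ are cofinal in it. Consequently,
$$\delta<\lambda^+\ \text{ and }\ \mathrm{cf}^W(\delta)>\theta\quad\Longrightarrow\quad \mathrm{cf}^V(\delta)<\kappa. \tag{2}$$
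Let $R$ be the set of $V$-regular cardinals in $(\lambda,\mu]$. Then $\mathrm{Cov}(\rho)$ implies that $\mathrm{cf}^W(\tau)>\rho$ for every $\tau\in R$. By (2), it also implies that every $W$-regular cardinal in $(\theta,\rho]$ is below $\kappa$.

In $V$, fix a large regular $\Upsilon$ and a model $N\prec H(\Upsilon)^V$ of cardinality $\mu$ with $\mu+1\subseteq N$. Fix sequences in $N$ listing the following objects:

* for $0<\beta\le\mu$, an increasing cofinal map $g_\beta:\mathrm{cf}^V(\beta)\to\beta$, where successor ordinals have cofinality $1$;
* for each limit $\delta<\mu$ with $\mathrm{cf}^V(\delta)<\kappa$, a small club $c_\delta\subseteq\delta$, and $c_\delta=\emptyset$ for all other $\delta<\mu$;
* for $\beta<\lambda^+$, a surjection $e_\beta:\lambda\to\beta+1$.

From now on a **model** is an elementary submodel, in $W$, of $H(\Theta)^W$ for a sufficiently large regular $\Theta$. We require it to have as elements $H(\Upsilon)^V$, $N$, the objects fixed so far, and the data of the statement being proved. For regular $\sigma>\theta$, a **$\sigma$-chain** is an increasing sequence $\langle M_i:i<\sigma\rangle$ of models of size $\sigma$ with $\sigma\subseteq M_0$ and $M_i\in M_{i+1}$.

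## 3. Stabilization

For $\Psi\in N$ with $\Psi:[\lambda]^{<\omega}\to(\mathcal P_\kappa\mu)^V$, put
$$\Psi^*(y)=\bigcup\{\Psi(p):p\in[y]^{<\omega}\}.$$
Let $\mathcal S_d$ be the family of all sets $\Psi^*(y_d)$. For each $d$, this family belongs to $V$, has $V$-cardinality at most $\mu$, and consists of small sets. A **test** is an element of $\prod_{d\in D}\mathcal S_d$ in $W$.

A sequence $w=\langle w(d):d\in D\rangle$ of sets of ordinals **covers** $\alpha$ if $\alpha\in w(d)$ for almost all $d$. It covers a set if it covers each element of that set.

Suppose we are given, in $W$, a set $Z$ and subsets $B_{d,\alpha}\subseteq Z$ for $d\in D$ and $\alpha<\mu$. Put
$$B[w]=\{(d,z)\in D\times Z: z\in B_{d,\beta}\text{ for all }\beta\in w(d)\cap\mu\}.$$
Say that $w$ **settles** $\alpha<\mu$ if, for almost all $d$,
$$\{z:(d,z)\in B[w]\}\subseteq B_{d,\alpha}.$$
We use three immediate observations.

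* If $w$ covers $\alpha$, then $w$ settles $\alpha$.
* Whether $w$ settles $\alpha$ depends only on $B[w]$.
* If $w$ settles $\alpha$ and $w(d)\cap\mu\subseteq w'(d)$ for almost all $d$, then $w'$ settles $\alpha$.

**Definition 3.1.** A regular cardinal $\sigma$ with $\theta<\sigma<\kappa$ is **suitable** if:

* **(S1)** every subset of $\mu$ of size at most $\sigma$ is covered by a test;
* **(S2)** whenever $|Z|<\sigma$ and $\langle B_{d,\alpha}\rangle$ is as above, a single test settles every $\alpha<\mu$.

If $\mathrm{cf}([\mu]^\lambda,\subseteq)=\mu$ in $V$, then $N$ includes a cofinal subfamily of $([\mu]^\lambda)^V$. In that case the covering sets given by $\mathrm{Cov}(\rho)$ can be taken in $N$.

**Proposition 3.2.** *Suppose that $\mathrm{cf}([\mu]^\lambda,\subseteq)=\mu$ in $V$, that $\sigma>\theta$ is regular, and that $\mathrm{Cov}(\sigma^{++})$ holds. Then $\sigma$ is suitable.*

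*Proof.* Put $\Omega=\sigma^{++}$, so $\Omega<\kappa$. Let a set as in (S1) and a family as in (S2) be given. We find one test that works for both.

**Step 1: a chain of models.** Take a continuous increasing chain $\langle M_i:i<\Omega\rangle$ of models of size $\sigma^+$ with $\sigma^+\subseteq M_0$ and $\langle M_j:j\le i\rangle\in M_{i+1}$. We also require $M_0$ to contain the sequence of Lemma 2.4. Let $M$ be the union. For $\tau\in R\cap M$ put
$$\delta_i(\tau)=\sup(M_i\cap\tau),\qquad \delta(\tau)=\sup(M\cap\tau).$$
These ordinals are below $\tau$, because $\mathrm{cf}^W(\tau)>\Omega$.

From the first $i$ with $\tau\in M_i$ onward, the sequence $\delta_i(\tau)$ is continuous and strictly increasing, and $\delta_i(\tau)\in M_{i+1}$. Hence $\delta(\tau)$ has $W$-cofinality $\Omega$. Its $V$-cofinality therefore lies neither in $[\kappa,\lambda]$ nor in $R$, so it is below $\kappa$. It follows that $\delta_i(\tau)\in c_{\delta(\tau)}$ for a club of $i<\Omega$. In particular, $c_{\delta(\tau)}\cap M$ is cofinal in $\delta(\tau)$.

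The chain is continuous and each $M_i$ has size less than $\Omega$. A diagonal intersection therefore gives a club $E\subseteq\Omega$ such that
$$\delta_j(\tau)\in c_{\delta(\tau)}\qquad\text{for all }j\in E\text{ and }\tau\in R\cap M_j. \tag{3}$$
Choose $G\subseteq E$ by Lemma 2.4, and let $\eta=\sup G$. Since $\eta\subseteq M_\eta$, we have $G\cap i\in M_\eta$ for every $i<\eta$.

**Step 2: there is $H\in N$ with $H:R\to(\mathcal P_\kappa\mu)^V$ such that $\delta(\tau)\in H(\tau)$ for all $\tau\in R\cap M_\eta$.**

All pcf notions in this step are computed in $V$. Since $M_\eta\in M$, covering and elementarity give $a_0\in N\cap M$ with
$$R\cap M_\eta\subseteq a_0\subseteq R\quad\text{and}\quad |a_0|^V\le\lambda.$$
We define a decreasing sequence of sets $a_n\in N\cap M$, together with functions $H_n\in N$.

Suppose $a_n\ne\emptyset$. As $|a_n|^V<\min a_n$, Fact 2.2 applies. Let $\rho=\max\mathrm{pcf}(a_n)$. As $K$ ranges over a cofinal subfamily of $([\mu]^\lambda)^V$, the functions $\tau\mapsto\sup(K\cap\tau)$ are cofinal in $(\prod a_n)^V$. So $\rho\le\mu$, and hence $\rho\in R\cap M$.

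Choose $\langle f_\beta:\beta<\rho\rangle\in N\cap M$ as in Fact 2.2, and let $c=c_{\delta(\rho)}$. For $\tau\in a_n$, let $H_n(\tau)$ be the closure of $\{f_\beta(\tau):\beta\in c\}$ in the ordinals, including its supremum. This is a small subset of $\tau$. Also $H_n\in N$, because $\delta(\rho)\in\mu\subseteq N$.

For $\tau\in a_n\cap M_\eta$ put
$$\varepsilon(\tau)=\sup\{f_\beta(\tau):\beta\in c\cap M\}.$$
Then $\varepsilon(\tau)\in H_n(\tau)$ and $\varepsilon(\tau)\le\delta(\tau)$. Let $P$ be the set of $\tau\in a_n\cap M_\eta$ for which the inequality is strict. Since $|P|<\Omega$, there is $i<\Omega$ with $\varepsilon(\tau)<\delta_i(\tau)$ for all $\tau\in P$.

Choose $K\in N\cap M$ of $V$-cardinality $\lambda$ with $M_i\cap\mu\subseteq K$. Define $k\in N\cap M\cap\prod a_n$ by $k(\tau)=\sup(K\cap\tau)$. The threshold that Fact 2.2 gives for $k$ can be taken in $M$. So there is $\beta\in c\cap M$ such that
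$$a_{n+1}:=\{\tau\in a_n:f_\beta(\tau)\le k(\tau)\}$$
is empty or has $\max\mathrm{pcf}$ below $\rho$. This set belongs to $N\cap M$. For $\tau\in P$ we have
$$f_\beta(\tau)\le\varepsilon(\tau)<\delta_i(\tau)\le k(\tau),$$
so $P\subseteq a_{n+1}$. Therefore $\delta(\tau)\in H_n(\tau)$ for every $\tau\in(a_n\setminus a_{n+1})\cap M_\eta$.

The cardinals $\max\mathrm{pcf}(a_n)$ strictly decrease, so some $a_n$ is empty. Let $H(\tau)$ be the union of those sets $H_n(\tau)$ that are defined. Only finitely many functions $H_n$ occur, so $H\in N$.

**Step 3: the test.** For finite $p\subseteq\lambda$, close $p\cup\{\mu\}$ under the operations
$$\beta\mapsto\mathrm{cf}^V(\beta),\qquad(\beta,\xi)\mapsto g_\beta(\xi), \tag{4}$$
and under the rule "if $\tau\in R$ is present, add $\bigcup_{\gamma\in H(\tau)}c_\gamma$". Let $\Psi(p)$ be the intersection of the result with $\mu$. It is small because $\kappa$ is regular and uncountable in $V$, and $\Psi\in N$. Let $t$ be the test $t(d)=\Psi^*(y_d)$.

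For $i\le\eta$, let $w_i(d)$ be the closure of $y_d\cup\{\mu\}$ under (4) and the partial operations
$$\tau\mapsto\delta_j(\tau)\qquad(j\in G\cap i,\ \ \tau\in R\cap M_j). \tag{5}$$
The sets $w_i(d)$ increase with $i$, and $w_\eta(d)=\bigcup_{i<\eta}w_i(d)$. For $i<\eta$, the sequence $w_i$ is definable from $G\cap i$, $\langle M_j:j\le i\rangle$ and parameters in $M_0$. Hence $w_i\in M_\eta$. By (3) and Step 2,
$$w_\eta(d)\cap\mu\subseteq t(d)\qquad\text{for all }d. \tag{6}$$

We claim that $w_\eta$ covers $M_\eta\cap\mu$. Let $Q$ be the closure of $(M_\eta\cap\lambda)\cup\{\mu\}$ under (4) and (5), with $i=\eta$. Then $Q\subseteq M_\eta$. Each element of $Q$ is generated from $\mu$ and finitely many elements of $\lambda$, so $w_\eta$ covers $Q$. It remains to show that $M_\eta\cap\mu\subseteq Q$.

Suppose that $\alpha\in(M_\eta\cap\mu)\setminus Q$. Let $\beta$ be the least element of $Q$ above $\alpha$, and let $\tau=\mathrm{cf}^V(\beta)\in Q$. The set $Q\cap\tau$ is cofinal in $M_\eta\cap\tau$: the two sets are equal if $\tau\le\lambda$, and otherwise we use (5). By elementarity, some $\xi\in M_\eta\cap\tau$ has $g_\beta(\xi)\ge\alpha$. Take $\xi'\ge\xi$ in $Q\cap\tau$. Then $g_\beta(\xi')\in Q\cap[\alpha,\beta)$, a contradiction. This proves the claim.

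**Step 4: conclusion.** The set given in (S1) is contained in $M_0$. So $t$ covers it, by the claim and (6).

The sets $B[w_i]$ $(i<\eta)$ decrease and have intersection $B[w_\eta]$. Since $|D\times Z|<\sigma=\mathrm{cf}(\eta)$, there is $i<\eta$ with $B[w_i]=B[w_\eta]$. By the claim, $w_i$ settles every $\alpha\in M_\eta\cap\mu$. But $w_i\in M_\eta$, so by elementarity $w_i$ settles every $\alpha<\mu$. By (6), so does $t$. ∎

**Proposition 3.3.** *Under the hypotheses of Theorem B, $\omega_1$ is suitable.*

*Proof.* By (2), $\omega_3<\kappa$. Follow the preceding proof with $\sigma=\omega_1$. Step 1 uses only that $\mathrm{cf}^W(\tau)>\omega_3$ for all $\tau\in R$.

The set $R$ is countable in $W$. Fix in $M_0$ an increasing sequence $\langle R_d:d<\omega\rangle$ of finite sets with union $R$. In place of Step 2, let $H_d(\tau)=\{\delta(\tau)\}$ for $\tau\in R_d$, and $H_d(\tau)=\emptyset$ otherwise. Each $H_d$ is definable from finitely many ordinals $\le\mu$, so it belongs to $N$.

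In Step 3, define $t(d)$ using $H_d$, and allow only $\tau\in R_d$ in (5) when defining $w_i(d)$. Then $t$ is a test, $w_i\in M_\eta$ for $i<\eta$, and (6) holds. The sequence $w_\eta$ still covers $Q$, since generating any one element of $Q$ uses only finitely many $\tau\in R$. The rest is unchanged. ∎

**Proposition 3.4.** *In cases* (b), (c) *and* (d) *of Theorem A, $\theta^+$ is suitable.*

*Proof.* In each case $\mathrm{Cov}(\theta^+)$ holds, so $\theta^+<\kappa$. If $\pi:\lambda\to\mu$ is in $N$, then the test $d\mapsto\pi[y_d]$ covers the range of $\pi$. This gives (S1).

For (S2), let $|Z|\le\theta$. We identify a set of ordinals with the corresponding constant sequence. Let $\langle M_i:i<\theta^+\rangle$ be a $\theta^+$-chain with union $M$.

*Case* (b). Choose $\pi:\lambda\to\mu$ in $V$ whose range contains $M\cap\mu$. For each $d$, the sets $B[\pi[y_d]\cap M_i]$ decrease with $i$ inside a set of size at most $\theta$. So there is a single $i<\theta^+$ such that
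$$B[\pi[y_d]\cap M_i]=B[\pi[y_d]\cap M]\qquad\text{for all }d\in D.$$
Choose $K\in N\cap M$ of $V$-cardinality $\lambda$ with $M_i\cap\mu\subseteq K\subseteq\mu$. Choose $\langle q_\xi:\xi<\lambda\rangle\in N\cap M$ cofinal in $(\mathcal P_\kappa K)^V$. Then $t(d)=\bigcup_{\xi\in y_d}q_\xi$ defines a test $t\in M$.

Let $\alpha\in M\cap\mu$, and pick $d_0$ with $\alpha\in\pi[y_{d_0}]$. By the choice of $i$, the set $\pi[y_{d_0}]\cap M_i$ settles $\alpha$. It is contained in the small set $\pi[y_{d_0}]\cap K$, hence in some $q_\xi$, hence in $t(d)$ for almost all $d$. So $t$ settles $\alpha$. By elementarity, $t$ settles every $\alpha<\mu$.

*Case* (c). Apply Fact 2.1 in $V$ with $\rho=\lambda$, taking $\langle b_\xi\rangle$ and $E_0$ in $N\cap M$. The ordinal $\delta=\sup(M\cap\lambda^+)$ belongs to $E_0$ and has $W$-cofinality $\theta^+$. By (2), there is a small cofinal set $A\subseteq\delta$ whose proper initial segments belong to $\{b_\xi:\xi<\delta\}$.

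For $\gamma\le\delta$ put $w_\gamma(d)=\bigcup_{\beta\in A\cap\gamma}e_\beta[y_d]$. Then $w_\delta$ covers every $\alpha<\delta$. Since $\mathrm{cf}^W(\delta)=\theta^+$, some $\gamma<\delta$ satisfies $B[w_\gamma]=B[w_\delta]$.

Choose $\zeta\in M\cap\lambda^+$ such that $A\cap\gamma=b_\xi$ for some $\xi<\zeta$. Define
$$t(d)=\bigcup\{e_\beta[y_d]:\beta\in b_\xi\text{ for some }\xi\in e_\zeta[y_d]\text{ with }b_\xi\text{ small}\}.$$
This is a test, as witnessed by the function $\Psi$ obtained by replacing $y_d$ with $p$ in the formula. It belongs to $M$, and $w_\gamma(d)\subseteq t(d)$ for almost all $d$. So $t$ settles every $\alpha<\delta$, and by elementarity every $\alpha<\lambda^+$.

*Case* (d). There are at most $2^\theta$ distinct sets $B[\{\alpha\}]$. Choose one index $\alpha$ for each of them. By $\mathrm{Cov}(2^\theta)$, some test covers all the chosen indices. That test settles every $\alpha<\mu$. ∎

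## 4. Transversals of size $\theta$

A **transversal** of a family of sets is a set in $W$ that meets every member of the family.

**Lemma 4.1.** *Let $\sigma$ be suitable, and let $\rho\in\{\sigma,\sigma^+\}$ be less than $\kappa$. Let $\tau\in[\kappa,\lambda]$ be $V$-regular. Then every $V$-sequence $\langle C_\alpha:\alpha<\mu\rangle$ of clubs of $\tau$ has a transversal of size at most $\theta$ consisting of ordinals below $\tau$ of cofinality at least $\rho$.*

*Proof.* We first find such a transversal of size less than $\sigma$. Let $M$ be the union of a $\sigma$-chain $\langle M_i:i<\sigma\rangle$, and let $t$ be a test covering $M\cap\mu$.

For each $d$, the set $\bigcap_{\alpha\in t(d)}C_\alpha$ is a club of $\tau$ in $V$. Choose in it a point $\beta_d$ of $V$-cofinality $\rho$, and hence of $W$-cofinality $\rho$. Since $\mathrm{cf}^W(\tau)\le\theta$, the set $M\cap\tau$ is cofinal in $\tau$. Put
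$$\gamma_d=\min\big((M\cap\tau)\setminus\beta_d\big).$$

If $\alpha\in t(d)\cap M$, then $\gamma_d\in C_\alpha$. Otherwise $\max(C_\alpha\cap\gamma_d)$ would be an element of $M\cap[\beta_d,\gamma_d)$.

Also $\mathrm{cf}(\gamma_d)\ge\rho$. This is clear if $\gamma_d=\beta_d$. If $\gamma_d>\beta_d$, then $M\cap\gamma_d$ is not cofinal in $\gamma_d$, so $\mathrm{cf}(\gamma_d)>\sigma$.

All the $\gamma_d$ lie in a single $M_i$, and $M$ contains an enumeration of $M_i$ in order type $\sigma$. So they all lie in some $Z_0\in M$ of size less than $\sigma$. We may assume that $Z_0$ consists of ordinals below $\tau$ of cofinality at least $\rho$. Now $Z_0$ meets $C_\alpha$ for every $\alpha\in M\cap\mu$. By elementarity, it meets every $C_\alpha$.

To reduce the size, apply what we have just proved, for each $d$, to the $V$-family $\{\bigcap_{\alpha\in u}C_\alpha:u\in\mathcal S_d\}$. Let $Z$ be the union of the resulting transversals, so $|Z|<\sigma$. Apply (S2) to $B_{d,\alpha}=Z\cap C_\alpha$, obtaining a test $t'$. Choose $z_d\in Z\cap\bigcap_{\alpha\in t'(d)}C_\alpha$. Every $C_\alpha$ contains $z_d$ for almost all $d$, so $\{z_d:d\in D\}$ is as required. ∎

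**Lemma 4.2.** *If $\theta^+$ is suitable, then every $V$-family of at most $\mu$ members of a basic filter has a transversal of size at most $\theta$.*

*Proof.* For (F1), use Lemma 4.1 with $\rho=\sigma=\theta^+$. By (2), the points it produces have $V$-cofinality less than $\kappa$.

For (F2), let $\langle A_\xi:\xi<\lambda\rangle\in V$ list a base, and choose $z_d\in\bigcap_{\xi\in y_d}A_\xi$. Then $\{z_d:d\in D\}$ meets every member of the filter.

For (F3), we use induction on the $V$-cardinal $\gamma$. By Menas's theorem [Me], in $V$ the club filter on $\mathcal P_\kappa\gamma$ has a base consisting of the sets
$$C_f=\{x\in\mathcal P_\kappa\gamma:f(p)\subseteq x\text{ for all finite }p\subseteq x\},\qquad f:[\gamma]^{<\omega}\to\mathcal P_\kappa\gamma.$$
If $\gamma$ is singular in $V$, this base has $V$-cardinality at most $(2^\gamma)^V\le\lambda$, and (F2) applies.

Suppose that $\gamma$ is regular in $V$, and let $\langle f_\alpha:\alpha<\mu\rangle\in V$ be given. The set
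$$E_\alpha=\{\delta<\gamma:f_\alpha(p)\subseteq\delta\text{ for all finite }p\subseteq\delta\}$$
is club in $\gamma$. If $\gamma=\kappa$, then $E_\alpha\subseteq C_{f_\alpha}$, and we are done by (F1).

Otherwise, let $Z\subseteq[\kappa,\gamma)$ be a transversal of size at most $\theta$ for the sets $E_\alpha\setminus\kappa$. For each $\delta\in Z$, the family
$$\{C_{f_\alpha}\cap\mathcal P_\kappa\delta:\alpha<\mu,\ \delta\in E_\alpha\}$$
is a $V$-family of clubs of $\mathcal P_\kappa\delta$. By the induction hypothesis for $|\delta|^V$, it has a transversal of size at most $\theta$. The union of these transversals over $\delta\in Z$ meets every $C_{f_\alpha}$. ∎

## 5. Proof of Theorems A and B

By Propositions 3.2–3.4, $\theta^+$ is suitable in every case. Let $F_d$, with domain $X_d^{<\omega}$, and $T_{d,\alpha}$ be as in $\mathrm{PP}(\mu)$. For $u\in\mathcal S_d$ put
$$T_d^u=X_d^{<\omega}\cap\bigcap_{\alpha\in u}T_{d,\alpha}.$$
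Basic filters are $\kappa$-complete in $V$, so $T_d^u$ is $F_d$-fat.

For each $d$ and each $s\in X_d^{<\omega}$, Lemma 4.2 gives a transversal $Z_{d,s}\subseteq X_d$ of size at most $\theta$ for the $V$-family
$$\{\mathrm{succ}_{T_d^u}(s):u\in\mathcal S_d,\ s\in T_d^u\}.$$
Let $U_d$ be the tree of all finite sequences $s$ with $s(n)\in Z_{d,s\restriction n}$ for every $n<\mathrm{lh}(s)$. Then $|U_d|\le\theta$. For every $u\in\mathcal S_d$, the tree $U_d\cap T_d^u$ is nonempty and has no maximal node.

Apply (S2) to $Z=\bigcup_dU_d$ and $B_{d,\alpha}=U_d\cap T_{d,\alpha}$. We obtain a test $t$ such that, for every $\alpha<\mu$,
$$U_d\cap T_d^{t(d)}\subseteq T_{d,\alpha}\qquad\text{for almost all }d.$$
Let $r_d$ be any infinite branch of $U_d\cap T_d^{t(d)}$. This proves $\mathrm{PP}(\mu)$.

It remains to prove the last assertion of Theorem A. Under its hypotheses, $\lambda^+$ is the successor of $|\lambda|$ in $W$, so it is regular there. Let
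$$\Sigma=\{\sigma:\sigma\text{ is regular},\ \theta<\sigma,\ \sigma^{++}<\lambda^+\}.$$
By Proposition 3.2, every $\sigma\in\Sigma$ is suitable, and by (2), $\sigma^+<\kappa$. Suppose we are given any $\sigma_d\in\Sigma$ for $d\in D$. Whenever $F_d(s)$ is of kind (F1), Lemma 4.1 lets us choose $Z_{d,s}$ to consist of ordinals of cofinality greater than $\sigma_d$. So it suffices to find $\sigma_d\in\Sigma$ such that each $\sigma\in\Sigma$ is below $\sigma_d$ for almost all $d$.

We do this by the method of [LH]. For each $d$, define in $V$, by recursion on $\alpha<\lambda^+$,
$$f_\alpha(d)=\sup\{f_\beta(d):\beta\in(e_\alpha[y_d]\cup c_\alpha)\cap\alpha\}+1.$$
All these values are below $\kappa$. Let $I$ be the ideal of non-cofinal subsets of $D$. In $W$, the sequence $\langle f_\alpha:\alpha<\lambda^+\rangle$ is $<_I$-increasing. By (2), it satisfies the hypothesis of Fact 2.3(1) for every $\sigma\in\Sigma$. By uniqueness of exact upper bounds, there is one exact upper bound $h$ such that, for each $\sigma\in\Sigma$, $\mathrm{cf}(h(d))>\sigma$ for almost all $d$.

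The constant function $\kappa$ is an upper bound, so exactness gives $h(d)\le\kappa$ for almost all $d$. At most two regular cardinals in $(\theta,\lambda^+)$ lie outside $\Sigma$. By Fact 2.3(2), each of them equals $\mathrm{cf}(h(d))$ only on a set in $I$. Hence $\mathrm{cf}(h(d))\in\Sigma$ for almost all $d$. Put $\sigma_d=\mathrm{cf}(h(d))$ for these $d$, and $\sigma_d=\theta^+$ for the others. ∎

## 6. Consequences and sharpness

*Proof of Corollary C.* Take $\lambda=\kappa$, $D=\theta$ and $\mu=2^\kappa$. In $V$ we have $\mu^\kappa=\mu$ and $\mathrm{cf}(\mathcal P_\kappa\kappa,\subseteq)=\kappa$. List all the clubs of $\kappa$ in $V$, and view them as trees of height one. Apply Theorem A(b) in case 1 and Theorem B in case 2. ∎

Trees of height one with filters of kind (F3) give the following.

**Corollary D.** *Assume the hypotheses of Theorem A or Theorem B. Suppose that $W$ contains an assignment, to each $d\in D$, of a cardinal $\gamma_d$ as in* (F3) *and a sequence $\langle\mathcal C_{d,\alpha}:\alpha<\mu\rangle\in V$ of clubs of $(\mathcal P_\kappa\gamma_d)^V$. Then there is $\langle x_d:d\in D\rangle\in W$ such that, for every $\alpha<\mu$, $x_d\in\mathcal C_{d,\alpha}$ for almost all $d$.*

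Already for $\mu=\lambda^+$, this strengthens three earlier results.

* In Gitik's theorem on $\mathcal P_\kappa\lambda$ quoted in the introduction, preservation of $\lambda^+$ and the bound $(2^{\aleph_0})^W\le\lambda$ can together be replaced by $\mathrm{cf}^W(\lambda^+)>\omega_1$. Use case (c) with $\gamma_d=\lambda$.
* Conclusion (i) of [LH, Theorem 5.6] holds without the hypothesis $(2^{\aleph_0})^W<\kappa^{+\omega+1}$. Use case (a) with $\lambda=\kappa^{+\omega}$, $\gamma_n=\kappa^{+n}$, and the sets $y_n$ supplied by [LH, Lemma 3.1].
* In [LH, Theorem 5.8], whose singular strong limit cardinal is our $\lambda$, preservation of $\lambda^+$ and the bound $2^\theta\le\lambda$ can together be replaced by $\mathrm{cf}^W(\lambda^+)>\theta^{+3}$. Use case (a).

Finally, $\mathrm{Cov}(\theta^+)$ cannot be weakened to $\mathrm{Cov}(\theta)$ in cases (b) and (c).

**Proposition 6.1.** *Assume GCH in $V$, and let $\theta<\kappa\le\lambda$ be regular. Let $W=V[g]$, where $g:\theta\to\lambda$ is generic for $\mathrm{Col}(\theta,\lambda)$. Put $D=\theta$, $y_i=g[i]$ and $\mu=\lambda^+$. Then $\mathrm{cf}^W(\lambda^+)=\theta^+$, so $\mathrm{Cov}(\theta)$ holds. However, $\mathrm{PP}(\lambda^+)$ fails, already for clubs of $\lambda$.*

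*Proof.* The forcing is ${<}\theta$-closed and has size $\lambda$. So the sets $y_i$ are small, and $\lambda^+$ becomes $\theta^+$.

In $V$, choose clubs $C_\alpha\subseteq\lambda$ $(\alpha<\lambda^+)$ that decrease modulo bounded sets and such that every club of $\lambda$ contains one of them. Suppose that $\langle\delta_i:i<\theta\rangle\in W$ is a sequence in $\lambda$ that is eventually in each $C_\alpha$. Then every tail of this sequence is unbounded in $\lambda$.

Since $\lambda^+$ is regular in $W$, there are a single condition $q$ in the generic filter and a single $i<\theta$ such that
$$q\Vdash\forall j\ge i\ (\dot\delta_j\in C_\alpha)$$
for unboundedly many $\alpha<\lambda^+$. In $V$, let
$$A=\{\gamma<\lambda:\text{some }q'\le q\text{ forces }\dot\delta_j=\gamma\text{ for some }j\ge i\}.$$
Then $A$ is unbounded in $\lambda$ and is contained in $C_\alpha$ for unboundedly many $\alpha$. Hence $A$ is contained, modulo a bounded set, in every club of $V$. This is false for the club of limit points of $A$. ∎
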